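\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homotopy complementation for compact posets]
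{Homotopy complementation formulas\\ for compact topological posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the homotopy complementation formula of Bj\"orner and Walker for
every lattice whose proper part is a compact topological poset. The lattice
operations need not be continuous, and a compact group may act. The order
complex of the non-complements of an element, completed if the height is
unbounded, always has trivial shape. \v Zivaljevi\'c had shown that it is
cohomologically trivial under mirror and cofibration hypotheses. Even under
those hypotheses it may fail to be simply connected. Nevertheless, collapsing
it is a homotopy equivalence whenever the ambient order complex is an ANR.
We also describe the quotient when the complements are not an antichain.
As an application, the homotopy type of the subalgebra poset of a real or
complex Lie algebra is reduced to the case of simple algebras.
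\end{abstract}

\maketitle

\section{Introduction}

Complements control the topology of a finite lattice. Crapo \cite{Crapo}
expressed its M\"obius number through the complements of any one element $z$.
Bj\"orner and Walker \cite{BW} found the geometric reason: the proper part
of the lattice becomes contractible when the set $\Co(z)$ of complements is
deleted. If $\Co(z)$ is an antichain, this gives a wedge decomposition of
the order complex, the {\em homotopy complementation formula}. The discrete
theory now includes a formula without the antichain hypothesis
\cite{Bjo,WZZ}, equivariant versions \cite{Welker}, nonevasiveness with
larger deleted sets \cite{Koz}, and the complementary collapse of Arone and
Brantner \cite{AB}.

Many natural lattices, beginning with the subspaces of $\mathbb R^n$ studied
by Vassiliev \cite{Vas}, carry a topology which should enter their order
complexes. \v Zivaljevi\'c \cite{Z} took up the problem of extending the
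formula to them. The difficulty is that $x\vee z$ and $x\wedge z$ are
usually discontinuous in $x$, so the discrete homotopies cannot be used.
His most general result \cite[Theorem 4.6]{Z} says that
$\Delta(\cP\setminus\Co(z))$ has the cohomology of a point if the proper
part $\cP$ is compact and satisfies two further conditions. It must be an
{\em $M$-poset}, which means that it has a continuous strictly monotone map
to a finite discrete poset. It must also be a {\em $B$-poset}, which means
that inclusions of closed intervals, counting $\cP_{\geq a}$,
$\cP_{\leq b}$ and $\cP$ as intervals, induce cofibrations of order
complexes. The homotopy equivalences in \cite{Z} require in addition some
continuity of $x\vee z$ or $x\wedge z$, and one more cofibration. We know
of no later strengthening. See \cite{Z2} for a survey and \cite{AG} for
other work on $M$-posets.

We remove the two conditions and obtain homotopical conclusions. The
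standard tools do not reach this generality. The versions of Quillen's
Theorem A for topological categories in \cite{ERW,Rob} have fibration or
fibrewise hypotheses. If they applied, $\Delta(\cP\setminus\Co(z))$ would be
weakly contractible, and we show that this is false in general. The
Vietoris--Begle theorem used in \cite{Z} has no unrestricted analogue for
shape \cite{Taylor}. Instead we regard the points of an order complex as
probability measures, and we approximate a discontinuous lattice operation
with different precision on different parts of each measure.

Section~\ref{main} contains the statements and section~\ref{top} the tools.
The complementation formulas are proved in section~\ref{homo}, which ends
with three examples showing their limits. Section~\ref{appl} treats Lie
algebras.

\section{Main results}\label{main}

A {\em compact poset} is a compact Hausdorff space $\cP$ with a closed
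partial order. Let $\hat\cP=\cP\cup\{\hat0,\hat1\}$. The order complex
$\Delta(\cP)$ consists of the finitely supported probability measures whose
support is a chain. Dropping the finiteness gives a compact space
$\oD(\cP)$. If the lengths of chains are bounded, as in every $M$-poset,
then
$$\oD(\cP)=\Delta(\cP).$$
For $S\subset\cP$, let $\Cone(S)$ be the space of finite positive measures,
zero included, whose support is a chain contained in $S$. We write $V^+$ for
the one-point compactification of $V$. For compact $S$ the space
$\Cone(S)^+$ is the unreduced suspension $\Sigma\oD(S)$, with
$\Sigma\emptyset=S^0$.

A compact space has {\em trivial shape} if all its maps to ANRs are
null-homotopic. It then has the \v Cech cohomology of a point, and it is
contractible if it has the homotopy type of a CW-complex. A map of compact
spaces is a {\em shape equivalence} if it induces a bijection on homotopy
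classes of maps to each ANR.

\begin{theo}\label{A}
Let $\cP$ be a compact poset such that $\hat\cP$ is a lattice. Let
$z\in\cP$, let
$\Co(z)=\{x\in\cP\mid x\wedge z=\hat0,\ x\vee z=\hat1\}$, and put
$\cR=\cP\setminus\Co(z)$. Then $\cR$ is closed, and the following hold.
\begin{enumerate}
\item The space $\oD(\cR)$ has trivial shape.
\item The quotient map $\oD(\cP)\to\oD(\cP)/\oD(\cR)$ is a shape
equivalence. If $\oD(\cP)$ is an ANR, it is a homotopy equivalence.
\item If $\Co(z)$ is an antichain, then $\oD(\cP)/\oD(\cR)\cong V^+$, where
$$V=\{(c,\lambda,\rho)\mid c\in\Co(z),\ \lambda\in\Cone(\cP_{<c}),\
\rho\in\Cone(\cP_{>c})\}.$$
\end{enumerate}
All three statements hold equivariantly for any compact group which acts
continuously on $\cP$ by automorphisms and fixes $z$.
\end{theo}

For finite $\cP$ the space $V^+$ is the wedge of Bj\"orner and Walker. In
(1), trivial shape cannot be improved to simple connectivity, even for a
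$B$- and $M$-poset whose order complex is an ANR (example~\ref{grif}).
Statement (2) holds all the same, with no hypothesis on $z$ or $\cR$.

For unbounded height, theorem~\ref{A} concerns $\oD$ rather than $\Delta$.
If the set $\cP$ and its order are semialgebraic, we can also treat $\Delta$.

\begin{theo}\label{B}
If $\cP$ in theorem~\ref{A} is semialgebraic, of any height, then
$\Delta(\cR)$ is contractible and
$\Delta(\cP)\simeq\Delta(\cP)/\Delta(\cR)$.
\end{theo}

The case where $\Co(z)$ is not an antichain was left open in
\cite[Remark 5.4]{Z}. We describe the quotient for all compact metrizable
$M$-posets. After choosing a linear extension of the finite target, such a
poset has a continuous strictly monotone map to
$\langle n\rangle=\{1<\dots<n\}$.

\begin{theo}\label{C}
In theorem~\ref{A}, suppose that $\cP$ is metrizable and that
$r:\cP\to\langle n\rangle$ is continuous and strictly monotone. For
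$i\leq j$, let $V_{ij}$ be the space of all $(a,b,\lambda,\rho)$ such that
$a\leq b$ are complements of $z$, $r(a)=i$, $r(b)=j$,
$\lambda\in\Cone(\cP_{<a})$ and $\rho\in\Cone(\cP_{>b})$. There are closed
subspaces $\Delta(\cP)=X_0\supset X_1\supset\dots\supset X_n=\Delta(\cR)$
with
$$X_d/X_{d+1}\cong\bigvee_{j-i=d}V_{ij}^+ .$$
\end{theo}

This is a continuous counterpart of Bj\"orner's formula \cite{Bjo}. For
finite $\cP$, taking Euler characteristics gives Crapo's identity.

As an application, let $\Sub(\fg)$ be the poset of nonzero proper
subalgebras of a real or complex Lie algebra $\fg$. For a nonzero proper
ideal $\fn$ we obtain a recurrence
\begin{equation}\label{rec}
\Delta(\Sub(\fg))\simeq W^+\wedge\Sigma\Delta(\Sub(\fg/\fn))
\end{equation}
with an explicit space $W$. For solvable $\fg$ it shows that
$\Delta(\Sub(\fg))$ is contractible or has the homotopy type of a single
sphere. The abelian case is the homotopy form of Vassiliev's theorem on
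Grassmannian posets.

\section{Topological posets}\label{top}

Fix a compact group $G$, which the reader may take to be trivial. In
sections \ref{order}--\ref{adj} and in the proof of theorem~\ref{A}, spaces
are $G$-spaces, and maps and homotopies between them are equivariant.
Subspaces and their neighborhoods are taken invariant. Compact spaces are
Hausdorff, measures are Radon, and products of posets have the product order.

\subsection{The order complex and its completion}\label{order}

Let $M(X)$ be the compact space of probability measures on a compact space
$X$, with the weak topology.

\begin{defin}
The {\em completed order complex} of a compact poset $\cP$ is
$\oD(\cP)=\{\mu\in M(\cP)\mid\supp\mu\text{ is a chain}\}$.
\end{defin}

This set is closed. Indeed, two incomparable points have open neighborhoods
$U,U'$ such that all pairs in $U\times U'$ are incomparable, and the
measures charging both $U$ and $U'$ form an open set. Continuous monotone
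maps act on $\oD$ by push-forward. Reversing the order does not change $\oD$.

The order complex $\Delta(\cP)$ of \cite{Z} is the realization of the
simplicial space $N_*(\cP)$ of chains $x_0\leq\dots\leq x_n$. It is the
colimit of its compact stages $F_n\Delta(\cP)$. The map
$(x_0,\dots,x_n;t_0,\dots,t_n)\mapsto\sum t_i\delta_{x_i}$ induces a
continuous bijection, hence a homeomorphism, from $F_n\Delta(\cP)$ onto the
set of $\mu\in\oD(\cP)$ with $|\supp\mu|\leq n+1$. This justifies the
identifications in section~\ref{main}.

The inverse of the map in the next lemma is the familiar monotone coupling
of probability theory.

\begin{lema}\label{prod}
For compact posets $\cP$ and $\cQ$, taking marginals is a homeomorphism
$\oD(\cP\times\cQ)\to\oD(\cP)\times\oD(\cQ)$. Consequently, continuous
monotone maps $f\leq g$ induce homotopic maps on $\oD$.
\end{lema}

\begin{proof}
By compactness it suffices to show that the map is bijective. Its image is
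closed. By the staircase triangulation of a product of simplices, the image
contains all pairs of finitely supported measures, and these are dense.

Let $\mu\in\oD(\cP\times\cQ)$ have marginals $\alpha,\beta$. If
$U\subset\cP$ and $U'\subset\cQ$ are closed upper sets, then $U\times\cQ$
and $\cP\times U'$ meet the chain $\supp\mu$ in nested sets. Hence
$\mu(U\times U')=\min(\alpha(U),\beta(U'))$. For continuous monotone
functions $u,v\geq0$ this gives
$$\int u(x)v(y)\,d\mu=\int_0^\infty\!\!\int_0^\infty
\min\big(\alpha\{u\geq s\},\beta\{v\geq t\}\big)\,ds\,dt .$$
Continuous monotone functions separate the points of a compact poset
\cite{Nach}. By the Stone--Weierstrass theorem, these integrals determine
$\mu$. The last assertion follows from
$\oD(\cP\times\{0<1\})\cong\oD(\cP)\times I$.
\end{proof}

\subsection{Spaces of trivial shape}

By an {\em ANR} we mean an equivariant retract of an open invariant subset
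of a Banach space with a continuous linear isometric $G$-action. This
includes all compact metric $G$-ANRs $X$ in the usual sense, by the
Kuratowski embedding in $C(X)$. For trivial $G$ it includes all finite
CW-complexes, and it leads to the usual notions of shape theory.

An open subset of an ANR $K$ is an ANR. So is the space
$\Omega(K;k_0,k_1)$ of paths between two $G$-fixed points: subtract the
straight segment from each path in the ambient Banach space.

Let $A$ be closed in a compact space $X$. A map from $A$ to a Banach space
extends over $X$, and averaging over $G$ makes the extension equivariant.
So every map $A\to K$ extends over a neighborhood of $A$. Applied to subsets
of $X\times I$, this has two standard consequences (compare \cite{Bor}).
\begin{itemize}
\item[(E1)] The pair $(X,A)$ has the homotopy extension property for maps
to ANRs.
\item[(E2)] A map $X\to K$ which is null-homotopic on $A$ is null-homotopic
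on an open neighborhood of $A$.
\end{itemize}
Trivial shape clearly passes to compact spaces dominated by the given one.

\begin{lema}\label{glue}
If $Y_0\leftarrow Y\to Y_1$ are maps of nonempty compact spaces of trivial
shape, then their double mapping cylinder $D$ has trivial shape.
\end{lema}

\begin{proof}
By (E1), a map $D\to K$ can be deformed until it has constant values $k_0$
on $Y_0$ and $k_1$ on $Y_1$. It is then given by a map
$Y\to\Omega(K;k_0,k_1)$, which is null-homotopic. So, up to homotopy, the
original map factors through $I$.
\end{proof}

\subsection{Discontinuous adjoints}\label{adj}

\begin{defin}
Let $\cQ$ and $\cS$ be compact posets. A closed subposet
$\cE\subset\cQ\times\cS$ is an {\em adjoint extension} of $\cQ$ if every
fibre $\{p\mid(q,p)\in\cE\}$ has a least element $\phi(q)$ and $\phi$ is
monotone, or if the same holds with greatest elements. The function $\phi$
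is not required to be continuous.
\end{defin}

The following proposition is the main technical step.

\begin{prop}\label{key}
Let $\cE$ be an adjoint extension of $\cQ$. If $\oD(\cE)$ has trivial shape,
then so does $\oD(\cQ)$.
\end{prop}

Partitions of unity give continuous approximations to $\phi$ with values in
measures, as in Cellina's approximate selection theorem \cite{Cel}. A single
approximation does not respect the order. We construct $k$ of them, each
almost below all the later ones. We then cut a measure on a chain into $k$
consecutive parts of equal mass and apply the $i$th approximation to the
$i$th part. Comparability can fail seriously only for pairs of points in the
same part, and those pairs have total mass $1/k$.

\begin{proof}
Reversing all orders if necessary, we assume that $\phi(q)$ is a least
element. Put $Y=\cQ\times\cS$, let $\pi:Y\to\cQ$ be the projection, and let
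$$Z=\{\nu\in M(Y)\mid\pi_*\nu\in\oD(\cQ)\}.$$
This compact space contains $\oD(\cE)$. Let $f:\oD(\cQ)\to K$ be a map to an
ANR. By (E2), $f\pi_*$ is null-homotopic on an open neighborhood $U$ of
$\oD(\cE)$ in $Z$. It suffices to find a map $s:\oD(\cQ)\to U$ with
$\pi_*s=\mathrm{id}$.

\smallskip\noindent{\em Step 1: a test for membership in $U$.}
Let $\Gamma\subset Y^2$ be the closed set of comparable pairs of points of
$\cE$. If $\nu\notin\oD(\cE)$, then $(\supp\nu)^2\not\subset\Gamma$. Hence
$\iint\theta\,d\nu\,d\nu>0$ for some continuous $\theta\geq0$ on $Y^2$ which
vanishes on $\Gamma$. This inequality is an open condition on $\nu$, and
$Z\setminus U$ is compact. Add finitely many such functions, symmetrize,
average over $G$ and rescale. We obtain $\varepsilon>0$ and a continuous,
symmetric, invariant function $\theta:Y^2\to[0,1]$, vanishing on $\Gamma$,
such that
\begin{equation}\label{test}
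\nu\in Z,\quad\iint\theta\,d\nu\,d\nu\leq2\varepsilon
\quad\Longrightarrow\quad\nu\in U .
\end{equation}
Fix an integer $k\geq1/\varepsilon$.

\smallskip\noindent{\em Step 2: the approximations.}
Let
$$O=\{y\in Y\mid\theta(y,e)<\varepsilon
\text{ for all $e\in\cE$ with }\pi y\leq\pi e\}.$$
The complement of $O$ is the projection of a compact subset of
$Y\times\cE$, so $O$ is open. It contains the graph of $\phi$. Indeed, if
$e=(q',p')\in\cE$ and $q\leq q'$, then $\phi(q)\leq\phi(q')\leq p'$, so
$\theta((q,\phi(q)),e)=0$.

For $i=1,\dots,k$ we construct compact invariant sets $L_i\subset O$ and
maps $\kappa_i:\cQ\to M(Y)$ such that
$\supp\kappa_i(q)\subset L_i\cap\pi^{-1}(q)$ and
\begin{equation}\label{near}
h<i,\quad y\in L_h,\quad y'\in L_i,\quad\pi y\leq\pi y'
\quad\Longrightarrow\quad\theta(y,y')<\varepsilon .
\end{equation}
Suppose that $L_1,\dots,L_{i-1}$ have been constructed. The set
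$$O_i=\{y'\in Y\mid\theta(y,y')<\varepsilon
\text{ for all $y\in L_1\cup\dots\cup L_{i-1}$ with }\pi y\leq\pi y'\}$$
is open for the same reason as $O$. It contains $\cE$ because
$L_1,\dots,L_{i-1}\subset O$. Thus $O\cap O_i$ is an open invariant set
containing the graph of $\phi$, and so it projects onto $\cQ$. By
compactness there are finitely many points $p_l\in\cS$ and a partition of
unity $\{\psi_l\}$ on $\cQ$, not necessarily invariant, with
$\supp\psi_l\times\{p_l\}\subset O\cap O_i$. Using normalized Haar measure,
put
$$\kappa_i(q)=\int_G\sum_l\psi_l(g^{-1}q)\,\delta_{(q,gp_l)}\,dg,
\qquad L_i=G\cdot\bigcup_l\big(\supp\psi_l\times\{p_l\}\big).$$
The map $\kappa_i$ is continuous and equivariant and has the required
supports. Condition (\ref{near}) holds because $L_i\subset O_i$.

\smallskip\noindent{\em Step 3: the section.}
For $\mu\in\oD(\cQ)$, let $\tilde\mu\in\oD(\cQ\times\langle k\rangle)$ have
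as marginals $\mu$ and the uniform measure. By lemma~\ref{prod} it is unique
and depends continuously on $\mu$. Define
$$s(\mu)=\int\kappa_i(q)\,d\tilde\mu(q,i).$$
Then $s$ is continuous and equivariant, and $\pi_*s(\mu)=\mu$. The integral
$\iint\theta\,ds(\mu)\,ds(\mu)$ is the
$\tilde\mu\otimes\tilde\mu$-average of
$$\Theta\big((q,h),(q',i)\big)=\iint\theta\,d\kappa_h(q)\,d\kappa_i(q').$$
Suppose that $(q,h)$ and $(q',i)$ lie in the chain $\supp\tilde\mu$. If
$h<i$, then $q\leq q'$, and (\ref{near}) gives $\Theta\leq\varepsilon$. The
case $h>i$ is symmetric. The pairs with $h=i$ have total mass $1/k$, and
$\Theta\leq1$. The average is therefore at most
$\varepsilon+1/k\leq2\varepsilon$, and $s(\mu)\in U$ by (\ref{test}).
\end{proof}

\subsection{Semialgebraic posets}\label{semi}

This subsection is not needed for theorem~\ref{A}, and $G$ is trivial in it.
Let $S_*$ be a simplicial object of compact semialgebraic sets and
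continuous semialgebraic maps. Triangulate each $S_n$ compatibly with its
degenerate part \cite{Hir}. This shows that the stage $F_n|S_*|$ arises from
$F_{n-1}|S_*|$ by attaching finitely many cells of dimension at least $n$.
Hence $|S_*|$ has CW homotopy type, and the pair $(|S_*|,F_n|S_*|)$ is
$n$-connected. Each stage is a compact ANR, since adjunction spaces of
compact ANRs are ANRs \cite{Bor}. In the same way, a closed semialgebraic
simplicial subobject of $S_*$ gives a closed cofibration of realizations.

We combine Quillen's proof of Theorem A \cite{Qui} with the following case
of a theorem of Smale \cite{Smale}. A surjection of compact ANRs whose
fibres are $(n-1)$-connected ANRs induces bijections on $\pi_i$ for $i<n$.

\begin{prop}\label{fiber}
Let $f:\cE\to\cQ$ be a continuous, monotone, semialgebraic map of compact
semialgebraic posets. If $\Delta(f^{-1}(\cQ_{\geq q}))$ is contractible for
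every $q$, then $\Delta(\cE)\simeq\Delta(\cQ)$.
\end{prop}

\begin{proof}
Consider the bisimplicial space
$$S_{p,r}=\{(q_0\leq\dots\leq q_p\,;\,e_0\leq\dots\leq e_r)\mid
q_p\leq f(e_0)\}.$$
For fixed $r$ the projection $|S_{*,r}|\to N_r(\cE)$ is a homotopy
equivalence, by linear contraction of the fibres to $f(e_0)$.

For fixed $p$ and $n\geq1$, the fibres of $F_n|S_{p,*}|\to N_p(\cQ)$ are the
spaces $F_n\Delta(f^{-1}(\cQ_{\geq q_p}))$. These are $(n-1)$-connected
compact ANRs. Apply Smale's theorem and let $n\to\infty$. It follows that
$|S_{p,*}|\to N_p(\cQ)$ is a weak equivalence, hence a homotopy equivalence.

In all the simplicial spaces involved, the degeneracies are closed
cofibrations. Levelwise homotopy equivalences of such spaces realize to
homotopy equivalences \cite[Appendix A]{Seg}. Thus
$\Delta(\cE)\simeq|S_{*,*}|\simeq\Delta(\cQ)$.
\end{proof}

\section{Homotopy complementation formulas}\label{homo}

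In \cite[Section 4]{Z} the problem is divided into three questions. The
first is whether the order complex of the non-complements is contractible.
The second is whether collapsing it preserves the homotopy type. The third
asks for the structure of the quotient. We take them in this order.

\subsection{The first question}

Let $\cP$ and $z$ be as in theorem~\ref{A}, and put
$$\cA_0=\{x\in\cP\mid x\vee z\neq\hat1\},\qquad
\cB_0=\{x\in\cP\mid x\wedge z\neq\hat0\}.$$
The lower set $\cA_0$ is closed, being a projection of the compact set
$\{(x,y)\in\cP^2\mid x\leq y,\ z\leq y\}$. Dually, $\cB_0$ is a closed upper
set. So $\cP\setminus\Co(z)=\cA_0\cup\cB_0$ is closed. As in the finite case
\cite{Koz}, we may delete more than the complements. The following contains
theorem~\ref{A}(1).

\begin{theo}\label{first}
If $\cR$ is closed and
$\cA_0\cap\cB_0\subset\cR\subset\cA_0\cup\cB_0$, then $\oD(\cR)$ has trivial
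shape.
\end{theo}

The lattice operations in the proof are those of the discrete argument
\cite{BW}. We record their values as new coordinates, one adjoint extension
at a time, after which all the homotopies become continuous.

\begin{proof}
Put $\cA=\cR\cap\cA_0$ and $\cB=\cR\cap\cB_0$. Note that for $m,j\in\cP$,
\begin{equation}\label{int}
m\leq z\leq j\quad\Longrightarrow\quad[m,j]\subset\cA\cap\cB .
\end{equation}

\smallskip\noindent{\em Step 1: $\oD(\cA)$ and $\oD(\cB)$ have trivial shape.}
The poset
$$\cA_1=\{(a,j)\in\cA\times\cP\mid a\leq j,\ z\leq j\}$$
is an adjoint extension of $\cA$, with least elements $a\vee z$. By
(\ref{int}), the formulas $(a,j)\leq(j,j)\geq(z,z)$ compare continuous
monotone self-maps of $\cA_1$. So $\oD(\cA_1)$ is contractible by
lemma~\ref{prod}, and proposition~\ref{key} applies. The case of $\cB$ is
dual.

\smallskip\noindent{\em Step 2: $\oD(\cT)$ has trivial shape, where
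$\cT=\{(a,b)\in\cA\times\cB\mid a\leq b\}$.}
With $j,m,c$ ranging over $\cP$, define
\begin{align*}
\cT_1&=\{(a,b,j)\mid(a,b)\in\cT,\ a\leq j,\ z\leq j\},\\
\cT_2&=\{(a,b,j,m)\mid(a,b,j)\in\cT_1,\ m\leq b,\ m\leq z\},\\
\cT_3&=\{(a,b,j,m,c)\mid(a,b,j,m)\in\cT_2,\ a\leq c\leq b,\ m\leq c\leq j\}.
\end{align*}
Each is an adjoint extension of its predecessor. The least $j$ is $a\vee z$,
which lies in $\cP$ because $a\in\cA$. The greatest $m$ is $b\wedge z$,
which lies in $\cP$ because $b\in\cB$. The least $c$ is $a\vee m$, since
both $b$ and $j$ are upper bounds of $\{a,m\}$. By (\ref{int}), each term of
$$(a,b,j,m,c)\leq(c,b,j,m,c)\geq(m,m,z,m,m)\leq(z,z,z,z,z)$$
defines a continuous monotone self-map of $\cT_3$. So $\oD(\cT_3)$ is
contractible. Now apply proposition~\ref{key} three times.

\smallskip\noindent{\em Step 3: gluing.}
The poset
$$\cR_1=(\cA\times\{0\})\cup(\cB\times\{1\})\subset\cR\times\{0<1\}$$
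is an adjoint extension of $\cR$. Indeed, the least element over $x$ is $0$
for $x\in\cA$ and $1$ otherwise, and this is monotone because $\cA$ is a
lower set of $\cR$. So it suffices to treat $\oD(\cR_1)$.

Let $D$ be the double mapping cylinder of
$\oD(\cA)\leftarrow\oD(\cT)\to\oD(\cB)$. It has trivial shape by
lemma~\ref{glue}. We show that it dominates $\oD(\cR_1)$. The monotone map
$$\cT\times\{0<1\}\to\cR_1,\qquad(a,b,0)\mapsto(a,0),\quad
(a,b,1)\mapsto(b,1),$$
induces a map $\oD(\cT)\times I\to\oD(\cR_1)$. Together with the inclusions
of $\oD(\cA)$ and $\oD(\cB)$, it defines $h:D\to\oD(\cR_1)$.

By lemma~\ref{prod}, the pairs $(\alpha,\beta)\in\oD(\cA)\times\oD(\cB)$
with $\supp\alpha\times\supp\beta\subset\cT$ form a closed subspace $X$ of
$\oD(\cT)$. Let $D'\subset D$ be the double mapping cylinder of
$\oD(\cA)\leftarrow X\to\oD(\cB)$. The formula
$(\alpha,\beta,t)\mapsto(1-t)\,\alpha\otimes\delta_0+t\,\beta\otimes\delta_1$
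defines a continuous bijection $D'\to\oD(\cR_1)$, hence a homeomorphism. Let
$\iota:\oD(\cR_1)\to D'\subset D$ be its inverse. By construction
$\supp h\iota(\mu)\subset\supp\mu$. The straight-line homotopy from $h\iota$
to the identity therefore stays in $\oD(\cR_1)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{B}]
Repeat the last proof for $\cR=\cP\setminus\Co(z)$, with $\Delta$ in place
of $\oD$ and contractibility in place of trivial shape. All posets in it are
semialgebraic by the Tarski--Seidenberg theorem. For an adjoint extension
$\pi:\cE\to\cQ$ with least elements, $\pi^{-1}(\cQ_{\geq q})$ has the least
element $(q,\phi(q))$. So proposition~\ref{fiber} and its dual replace
proposition~\ref{key}. A double mapping cylinder of contractible spaces is
contractible, which replaces lemma~\ref{glue}. The explicit maps and
homotopies send each stage $F_n$ into a finite stage, so they are continuous
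for the topology of $\Delta$. Thus $\Delta(\cR)$ is contractible. Its
inclusion in $\Delta(\cP)$ is a cofibration by section~\ref{semi}.
\end{proof}

\subsection{The second and the third question}

Theorem~\ref{A}(2) follows from theorem~\ref{first} and the next
proposition. Without a group action the proposition is classical, see Hyman
\cite{Hym}. We give a proof which covers the equivariant case.

\begin{prop}
Let $A$ be a nonempty closed subspace of trivial shape in a compact space
$X$. Then $q:X\to X/A$ is a shape equivalence. If $X$ is an ANR, then $q$ is
a homotopy equivalence.
\end{prop}

\begin{proof}
Let $Y\supset A$ be compact, let $B\subset Y\setminus A$ be compact, and let
$K$ be an ANR. We claim the following.
\begin{itemize}
\item[(a)] Every map $Y\to K$ is homotopic rel $B$ to a map constant on $A$.
\item[(b)] If two maps constant on $A$ are homotopic rel $B$, then they are
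homotopic rel $B$ through maps constant on $A$.
\end{itemize}
Claim (a) follows from (E1). For (b), the given homotopy $H$ restricts to a
map $A\to\Omega(K;k_0,k_1)$. Take a null-homotopy of this map, together with
the stationary deformation on $(Y\times\partial I)\cup(B\times I)$, and
extend it by (E1) to a deformation of $H$. The end result is the required
homotopy. With $Y=X$ and $B=\emptyset$, the two claims say that $q$ is a
shape equivalence.

Now let $X$ be an ANR. Choose an invariant metric and put $d(x)=\dist(x,A)$.
Call $g:X\to X$ {\em $n$-small} if it is the identity on
$\{d\geq\frac1{n+1}\}$ and sends $\{d\leq\frac1{n+1}\}$ into
$\{d<\frac1n\}$. An $(n+1)$-small map is $n$-small. We apply the claims with
$$Y=\{d\leq\tfrac1{n+1}\},\qquad B=\{d=\tfrac1{n+1}\},\qquad
K=\{d<\tfrac1n\}.$$
By (a), the identity is homotopic through $n$-small maps to a map $g_n$
constant on $A$. By (b), $g_n$ and $g_{n+1}$ are joined by $n$-small maps
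$g_t$, $n\leq t\leq n+1$, each constant on $A$. Write $g_t=\bar g_tq$. Then
$\bar g_1q\simeq\mathrm{id}$. Moreover $q\bar g_t$ converges uniformly to
the identity of $X/A$ as $t\to\infty$, so $q\bar g_1\simeq\mathrm{id}$.
\end{proof}

When $\Delta(\cP)$ is compact, the homeomorphism in theorem~\ref{A}(3) is
the Thom space description of \cite[Proposition 4.8]{Z}. It extends to $\oD$
as follows.

\begin{proof}[Proof of theorem~\ref{A}(3)]
Put $C=\Co(z)$. For $c\in C$ we have $\cP_{<c}=\cR\cap\cP_{\leq c}$, and
dually. So $V$ is closed in $C\times\Cone(\cR)^2$ and is locally compact.
The support of any $\mu\in\oD(\cP)\setminus\oD(\cR)$ meets the open
antichain $C$ in exactly one point $c(\mu)$, which is therefore an atom.
Hence normalizing $\lambda+\delta_c+\rho$ gives a continuous bijection
$V\to\oD(\cP)\setminus\oD(\cR)$.

Let $\mu_\alpha\to\mu$ be a convergent net in the target. Every open
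neighborhood of $c(\mu)$ in $C$ is eventually charged by $\mu_\alpha$, so
$c(\mu_\alpha)\to c(\mu)$. Integrating a continuous function which vanishes
on $\cR$ and equals $1$ at $c(\mu)$, we see that the masses of these atoms
converge to $\mu\{c(\mu)\}>0$. So the corresponding measures
$\lambda_\alpha,\rho_\alpha$ are eventually bounded. Every subnet of the
preimages thus has a cluster point in $V$, which must be the preimage of
$\mu$. The bijection is therefore a homeomorphism. Now pass to one-point
compactifications.
\end{proof}

If $C$ is not an antichain, a chain may contain several complements. We
single out two of them, the lower and the upper median.

\begin{proof}[Proof of theorem~\ref{C}]
The set $C=\Co(z)$ is convex: if $a\leq x\leq b$ with $a,b\in C$, then
$x\wedge z\leq b\wedge z=\hat0$ and $x\vee z\geq a\vee z=\hat1$. Let
$w(x)=\dist(x,\cR)$, and write $\mu(w)=\int w\,d\mu$. Rescaling identifies
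$\Delta(\cP)\setminus\Delta(\cR)$ with
$$Y=\{\mu\in\Cone(\cP)\mid\mu(w)=2\}.$$
The functions $m_k(\mu)=\int_{r^{-1}(k)}w\,d\mu$ are continuous on $Y$ and
have sum $2$. Define
\begin{align*}
i(\mu)&=\min\{i\mid m_1+\dots+m_i\geq1\},\\
j(\mu)&=\max\{j\mid m_j+\dots+m_n\geq1\}.
\end{align*}
Then $i(\mu)\leq j(\mu)$, and each set $\{i(\mu)\leq i,\ j(\mu)\geq j\}$ is
closed in $Y$. It follows that
$X_d=\Delta(\cR)\cup\{\mu\in Y\mid j(\mu)-i(\mu)\geq d\}$ is closed. It also
follows that $X_d\setminus X_{d+1}$ is the topological sum of the sets
$Y_{ij}=\{i(\mu)=i,\ j(\mu)=j\}$ with $j-i=d$. It remains to show that
$Y_{ij}\cong V_{ij}$.

Let $\mu\in Y_{ij}$. Since $m_i,m_j>0$, its support contains unique points
$a\leq b$ of ranks $i,j$, and both lie in $C$. Let $\lambda'$ and $\rho'$ be
the restrictions of $\mu$ to the ranks below $i$ and above $j$. Then
$\lambda'(w)<1$ and $\rho'(w)<1$. If $i<j$, both sums defining $i$ and $j$
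equal $1$, and $m_k=0$ for $i<k<j$. By convexity, no point of the support
then lies strictly between $a$ and $b$. Thus, whether $i<j$ or $i=j$,
$$\mu=\lambda'+\frac{1-\lambda'(w)}{w(a)}\,\delta_a
+\frac{1-\rho'(w)}{w(b)}\,\delta_b+\rho' .$$
Conversely, this formula gives a point of $Y_{ij}$ for every
$(a,b,\lambda',\rho')\in V_{ij}$ with $\lambda'(w),\rho'(w)<1$. Both
directions are continuous, because the sets $r^{-1}(k)$ are open and closed.
Finally, the substitution $\lambda'=\lambda/(1+\lambda(w))$,
$\rho'=\rho/(1+\rho(w))$ identifies this part of $V_{ij}$ with all of
$V_{ij}$.
\end{proof}

\subsection{Three examples}

\begin{exam}[Trivial shape cannot be replaced by contractibility]\label{grif}
Let $D_\pm$ be the closed unit discs in $\mathbb R^2$ with centers
$(\pm1,0)$, and let $z$ be their common point. Let $H_\pm\subset D_\pm$ be
the Hawaiian earring formed by the circles with centers $(\pm1/n,0)$ and
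radii $1/n$. Let $\cP$ have two levels,
$$\cP_1=D_+\cup D_-,\qquad\cP_2=(D_+\times I)\sqcup(D_-\times I).$$
Each $p\in D_\pm$ lies below $(p,\dist(p,H_\pm))\in D_\pm\times I$. In
addition, $z$ lies below all points of the two discs
$L_\pm=D_\pm\times\{0\}$. There are no other strict relations. Every
$p\neq z$ in $\cP_1$ has just one element above it, so $\hat\cP$ is a
lattice.

The space $F$ of strict relations is a sum of two wedges of two discs. So
$\Delta(\cP)$, the double mapping cylinder of
$\cP_1\leftarrow F\to\cP_2$, is a compact ANR. All closed intervals other
than $\cP$ and $\cP_{\geq z}$ are finite, and $\Delta(\cP_{\geq z})$ is a
cone on two discs. Inclusions of compact ANRs are cofibrations. Thus $\cP$
is a compact $B$- and $M$-poset.

Here $\cR=H\sqcup L_+\sqcup L_-$, with $H=H_+\cup H_-$. Collapsing each of
$L_+$ and $L_-$ to a point is a monotone map. It induces a map, equal to the
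identity on $H$, from $\Delta(\cR)$ to the space $X$ obtained from $H$ by
coning off $H_+$ and $H_-$ separately. Griffiths \cite{Grif} proved that
$\pi_1(X)\neq1$, and $\pi_1(H)\to\pi_1(X)$ is onto by van Kampen's theorem.
Hence $\pi_1(\Delta(\cR))\neq1$. Theorem~\ref{A} nevertheless gives
$\Delta(\cP)\simeq\Delta(\cP)/\Delta(\cR)$.
\end{exam}

\begin{exam}[Compactness is needed]
Let $\gamma:[0,1)\to S^1$ be a continuous semialgebraic bijection. Order
$\cP=\{z\}\sqcup S^1\sqcup[0,1)$ by $z<t$ and $\gamma(t)<t$ for
$t\in[0,1)$. This is a semialgebraic $M$-poset, $\hat\cP$ is a lattice, and
$z$ has no complement. But $\Delta(\cP)$ is the mapping cone of $\gamma$,
which has the homotopy type of $S^1$.
\end{exam}

\begin{exam}[The lattice hypothesis is needed]
The last sentence of \cite[Theorem 4.6]{Z} states that it is enough for
$x\vee z$ and $x\wedge z$ to exist for all $x$. This fails even for finite
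posets. Let $\cP=\{a,b,m,z,j\}$, with the order generated by $m<z<j$, $a<j$,
$a<b$ and $m<b$. All joins and meets with $z$ exist in $\hat\cP$. Since
$a\vee z=j$ and $b\wedge z=m$, there are no complements. Yet
$\Delta(\cP)\simeq S^1$. What is missing is the join $a\vee m$ used in
step 2 of theorem~\ref{first}.
\end{exam}

\section{Applications}\label{appl}

Let $\fg$ be a finite-dimensional Lie algebra over $\mathbb R$ or
$\mathbb C$. The poset $\Sub(\fg)$ of its nonzero proper subalgebras is a
closed semialgebraic subposet of the truncated Grassmannian poset. It has
bounded height, so its order complex is a compact ANR by
section~\ref{semi}. Adding $0$ and $\fg$ gives a lattice, in which both
operations are in general discontinuous. The results below are continuous
analogues of those of Kratzer and Th\'evenaz \cite{KT} on subgroup lattices
of finite groups. We follow their idea of taking complements of a normal
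subobject.

\begin{theo}\label{lie}
Let $\fn$ be a nonzero proper ideal of $\fg$, and put $\fq=\fg/\fn$.
\begin{enumerate}
\item If $\fg\to\fq$ does not split, then $\Delta(\Sub(\fg))$ is
contractible.
\item Suppose that it splits and that $\fn$ is an abelian minimal ideal. Let
$e$ be the real dimension of the space $Z^1(\fq,\fn)$ of cocycles. Then
$$\Delta(\Sub(\fg))\simeq S^e\wedge\Sigma\Delta(\Sub(\fq)).$$
\item Suppose that $\fg$ is semisimple, that $\fn$ is a simple ideal of
least dimension, and that exactly $k$ other simple ideals are isomorphic to
$\fn$. Then
$$\Delta(\Sub(\fg))\simeq
\Big(\Sigma\Delta(\Sub(\fn))\vee\bigvee_{i=1}^k\Aut(\fn)^+\Big)
\wedge\Sigma\Delta(\Sub(\fq)).$$
\end{enumerate}
\end{theo}

\begin{proof}
The join of $\fn$ with a subalgebra is their sum. So the complements of
$\fn$ are the images of the homomorphic sections $\sigma:\fq\to\fg$. They
form an antichain, homeomorphic to the space of these sections. The poset
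below $\sigma(\fq)$ is identified with $\Sub(\fq)$ by $\sigma$,
continuously in $\sigma$. The space $V$ of theorem~\ref{A} is therefore
$W\times\Cone(\Sub(\fq))$, where
$$W=\{(\sigma,\rho)\mid\rho\in\Cone(\Sub(\fg)_{>\sigma(\fq)})\}.$$
Theorem~\ref{A} now gives (\ref{rec}). Intersection with $\fn$ identifies
the poset above $\sigma(\fq)$ with the poset of those members of
$\Sub(\fn)$ which are normalized by $\sigma(\fq)$.

In case (1), $W$ is empty. In case (2), a subalgebra of $\fn$ normalized by
$\sigma(\fq)$ is an ideal of $\fg$, so the upper poset is empty. Hence $W$
is the space of sections, which is an affine space over $Z^1(\fq,\fn)$.

In case (3), $\fg=\fn\oplus\fq$, and the sections are the graphs of the
homomorphisms $f:\fq\to\fn$. Since $\dim\fn$ is least, a nonzero $f$ maps
one simple ideal isomorphically onto $\fn$ and kills the others. So the
space of sections consists of one point and $k$ copies of $\Aut(\fn)$. These
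pieces are open and closed, because the pull-back of the Killing form by $f$
is constant on each piece and distinguishes them. The upper poset is
$\Sub(\fn)$ for $f=0$. It is empty for $f\neq0$, as $\fn$ is simple. Thus
$W=\Cone(\Sub(\fn))\sqcup\coprod_{i=1}^k\Aut(\fn)$.
\end{proof}

A Lie algebra which is not semisimple has an abelian minimal ideal. So one
of the three cases applies unless $\fg$ is simple or has dimension at most
one. For example, $\Sub(\mathfrak{so}_3)$ is the antichain $\mathbb RP^2$,
and we obtain
\begin{align*}
\Delta(\Sub(\mathfrak{so}_3\ltimes\mathbb R^3))&\simeq\Sigma^4\mathbb RP^2,\\
\Delta(\Sub(\mathfrak{so}_4))&\simeq
(\Sigma\mathbb RP^2\vee SO(3)^+)\wedge\Sigma\mathbb RP^2 .
\end{align*}

\begin{cor}
Let $\fg\neq0$ be solvable, and let
$0=\fn_0\subset\fn_1\subset\dots\subset\fn_\ell=\fg$ be a maximal chain of
ideals. If all the projections $\fg/\fn_{i-1}\to\fg/\fn_i$ split, then
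$\Delta(\Sub(\fg))\simeq S^N$, where
$$N=\ell-2+\sum_{i=1}^{\ell-1}
\dim_{\mathbb R}Z^1(\fg/\fn_i,\ \fn_i/\fn_{i-1}).$$
Otherwise $\Delta(\Sub(\fg))$ is contractible.
\end{cor}

\begin{proof}
Minimal ideals of solvable algebras are abelian. If $\ell=1$, then
$\dim\fg=1$ and the order complex is $\emptyset=S^{-1}$. Now use induction
and the first two cases of theorem~\ref{lie}.
\end{proof}

For the abelian algebra of dimension $n$ over a field of real dimension
$d\in\{1,2\}$, this gives $N=\binom n2d+n-2$, the dimension of Vassiliev's
sphere \cite{Vas}.

\end{document}
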